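\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{corollary}[lm]{Corollary}
\newtheorem{theorem}[lm]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lm]{Definition}
\newtheorem{ex}[lm]{Example}
\newtheorem{rem}[lm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dep}{\operatorname{dp}}

\title{Classification of Rank $2$ Indecomposable Modules\\ in Grassmannian Cluster Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

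\begin{document}
\maketitle

\begin{abstract}
Jensen, King and Su categorified the cluster structure on the Grassmannian $\Gr(k,n)$ by a category $\CM(B_{k,n})$ of Cohen-Macaulay modules. We classify its rank $2$ modules for all $k$ and $n$. Each of them traces a finite tree, and it is indecomposable precisely when this tree is not a path. The remaining invariants are truncated cross-ratios, which range over an explicit product of affine spaces, tori and moduli spaces $\cM_{0,s}$. For any two rank $1$ layers we list the indecomposable extensions, count them when there are finitely many, and determine the number of parameters otherwise. This solves a problem of Baur, Bogdanic and Li. We also compute self-extensions, and obtain the conjectured lists of rigid indecomposable rank $2$ modules and of cluster variables of degree $2$.
\end{abstract}

\section{Introduction}

The homogeneous coordinate ring $\CC[\Gr(k,n)]$ is a cluster algebra, by Fomin and Zelevinsky \cite{FZ} for $k=2$ and by Scott \cite{Scott} in general. Following work of Geiss, Leclerc and Schr\"oer \cite{GLS} on preprojective algebras, Jensen, King and Su \cite{JKS} categorified it by the category $\CM(B_{k,n})$ of maximal Cohen-Macaulay modules over an algebra $B_{k,n}$. The rank $1$ objects are the modules $L_I$, one for each $k$-subset $I$ of $\{1,\dots,n\}$. In rank $2$ there are already continuous families.

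We say that $M$ has \emph{profile} $I\mid J$ if there is an exact sequence $0\to L_J\to M\to L_I\to0$, and we write $\Ind(I\mid J)$ for the set of isomorphism classes of indecomposable modules with this profile. Two numbers are attached to $I\mid J$: the number $r$ for which $I$ and $J$ are $r$-interlacing, and the number $r_1\le r$ of boxes between their rims (see Section~\ref{sec:prelim}). Baur, Bogdanic and Li obtained the following.

\begin{theorem}[\cite{BBL}, Theorems 1.2 and 1.3]\label{thm:old}
Let $r_1\ge3$. The set $\Ind(I\mid J)$ has exactly one element if and only if $I$ and $J$ are almost tightly $3$-interlacing. It is infinite if $r_1\ge4$.
\end{theorem}

They parameterized $\Ind(I\mid J)$ for tightly $4$-interlacing layers and left the general classification as a problem. Bogdanic and Boroja then gave an indecomposability criterion for tightly interlacing layers \cite{BB1} and settled tight $5$-interlacing \cite{BB2}. Rigid rank $2$ modules were constructed in \cite{BBGE,BBGEL,LY}, and the resulting list was conjectured to be complete.

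Our goal is to classify all rank $2$ modules. We view such a module as a closed walk in the Bruhat--Tits tree over $\CC((t))$. The walk traces a finite tree $T$. The abstract tree and the walk on it are part of a discrete invariant, the \emph{type} of the module (Definition~\ref{def:type}). Let $|T|$ be the number of edges of $T$, and let $\tau(T)$ be the largest number of edges of a subtree spanned by three vertices. Let $\cM_{0,s}$ be the variety of ordered $(s-3)$-tuples of distinct points of $\CC\setminus\{0,1\}$. We prove three theorems.

\begin{theorem}[Proposition~\ref{prop:dec}, Theorems~\ref{thm:class} and~\ref{thm:cross}]\label{thm:A}
A rank $2$ module is indecomposable if and only if its tree $T$ is not a path. For every type with such a tree, the isomorphism classes of modules of this type are parameterized, without repetition, by the variety
\[
X_T\cong\CC^{\alpha}\times(\CC^*)^{\beta-1}\times\prod_{\deg v\ge3}\cM_{0,\deg v},\qquad \dim X_T=|T|-\tau(T).
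\]
Here $\beta$ is the number of vertices of degree at least $3$, and $\alpha=|T|-\tau(T)+3-\#\{\text{leaves of }T\}$. The point of $X_T$ belonging to a module is given by explicit cross-ratios.
\end{theorem}

The types occurring for a profile $I\mid J$ are the \emph{foldings} of one rooted tree, which is read off from the two rims.

\begin{theorem}[Theorems~\ref{thm:profile}, \ref{thm:finite} and~\ref{thm:param}]\label{thm:B}
Let $I$ and $J$ be arbitrary $r$-interlacing $k$-subsets.
\begin{enumerate}
\item $\Ind(I\mid J)$ is the disjoint union of the $X_T$, taken over the foldings $T$ that are not paths.
\item $\Ind(I\mid J)$ is finite if and only if $r\le2$, or $r=3$ and some box has size $1$. Its cardinality is then given in Theorem~\ref{thm:finite}.
\item If $\Ind(I\mid J)$ is not empty, its number of parameters is $\max_{\rho,\sigma\ge0}\bigl(N(\rho,\sigma)-2\rho-\sigma\bigr)$, where $N(\rho,\sigma)$ counts the elements of $J\setminus I$ satisfying the two inequalities \eqref{eq:short}.
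\end{enumerate}
\end{theorem}

This contains Theorem~\ref{thm:old} and the parameterizations in \cite{BBL,BB2}. It also corrects a count for three square boxes in the arXiv version of \cite{BBL}, see Remark~\ref{rem:correction}.

\begin{theorem}[Theorem~\ref{thm:ext}, Corollaries~\ref{cor:rigid} and~\ref{cor:cluster}]\label{thm:C}
If $M$ is indecomposable with profile $I\mid J$ and tree $T$, then $\dim\Ext^1(M,M)=2\bigl(|I\setminus J|-\tau(T)\bigr)$. The number of rigid indecomposable rank $2$ modules and the number of cluster variables of degree $2$ in $\CC[\Gr(k,n)]$ are both equal to
\[
N_{k,n}=\sum_{m=3}^k2\binom m3\binom n{2m}\binom{n-2m}{k-m}.
\]
\end{theorem}

The lower bound $N_{k,n}$ is due to Baur, Bogdanic, Garcia Elsener and Li \cite{BBGEL} for modules, and to Le and Y{\i}ld{\i}r{\i}m \cite{LY} for cluster variables. Equality was conjectured in these papers.

Several of our tools come from other contexts. Closed polygons in affine buildings were used by Fontaine, Kamnitzer and Kuperberg \cite{FKK} to study webs. Proposition~\ref{prop:core} is the analogue over $\CC((t))$ of a theorem of Tu \cite{Tu} on intersections of maximal orders over local fields; we include a direct proof. Neighbourhoods of paths, used in Theorem~\ref{thm:param}, are the thick lines of Arenas-Carmona \cite{AC}, and cross-ratios of quadruples of vertices appear in \cite{AAC}. Theorem~\ref{thm:ext} is in the spirit of Crawley-Boevey's formula for preprojective algebras \cite{CB}.

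Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tree} attaches a tree to each module. We treat trees with at most three leaves in Section~\ref{sec:three} and arbitrary trees in Section~\ref{sec:general}. Section~\ref{sec:profile} applies the classification to a fixed profile. Section~\ref{sec:rigid} is about rigid modules.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{JKS,BBL}. Let $1\le k\le n/2$, $Z=\CC[[t]]$ and $K=\CC((t))$, with valuation $\nu$. The algebra $B=B_{k,n}$ is the completed path algebra of the quiver with vertices $\ZZ_n$ and arrows $x_i\colon i-1\to i$, $y_i\colon i\to i-1$, modulo the relations $xy=yx$ and $x^k=y^{n-k}$. A module of rank $d$ in $\CM(B)$ amounts to free $Z$-modules $M_i$ of rank $d$ and $Z$-linear maps with
\[
x_iy_i=t,\qquad y_ix_i=t,\qquad x_n\cdots x_1=t^{n-k}.
\]
Rotating the labels is an automorphism of $B$.

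\begin{defn}[\cite{JKS}, Definition 5.1]
For a $k$-subset $I$, the module $L_I$ has $Z$ at every vertex, with $(x_i,y_i)=(1,t)$ for $i\in I$ and $(x_i,y_i)=(t,1)$ for $i\notin I$.
\end{defn}

By \cite[Proposition 5.2]{JKS}, a rank $1$ module is isomorphic to $L_I$, where $I$ is the set of $i$ for which $x_i$ is bijective. As in the constructions of \cite{BBL}, a profile may come from any filtration. We do not require it to be generic in the sense of \cite{JKS}, so a module can have several profiles.

\begin{defn}
The \emph{height function} of $I\mid J$ is the function $h\colon\ZZ_n\to\ZZ$ with minimum $0$ such that $h_i-h_{i-1}$ is $1$ for $i\in J\setminus I$, is $-1$ for $i\in I\setminus J$, and is $0$ otherwise. A \emph{box} is a maximal cyclic interval on which $h>0$. Its \emph{size} is the number of elements of $J\setminus I$ in it. A \emph{summit} is a cyclic interval on which $h$ is constant and larger than at both adjacent vertices. A box is \emph{rectangular} if it contains only one summit.
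\end{defn}

In the lattice diagrams of \cite{BBL}, $h$ is the distance between the two rims. The sets $I$ and $J$ are \emph{$r$-interlacing} when there are exactly $r$ summits. They are \emph{tightly} $r$-interlacing when there are $r$ boxes, all of size $1$. They are \emph{almost tightly $3$-interlacing} when there are three boxes, all rectangular, at least two of which have size $1$.

We now recall the Bruhat--Tits tree $\cT$ from \cite[Chapter II, \S1]{Serre}. Its vertices are the homothety classes $[\Lambda]$ of $Z$-lattices in $K^2$. Two classes are adjacent if they have representatives with $t\Lambda'\subsetneq\Lambda\subsetneq\Lambda'$. The group $\GL_2(K)$ acts on $\cT$, and the ends of $\cT$ are the lines in $K^2$. We write $d(\cdot,\cdot)$ for the distance, $[u,v]$ for the path from $u$ to $v$, and $v_*=[Z^2]$.

For $z\in\PP^1(K)$, let $\hat z$ generate the intersection of the line $z$ with $Z^2$. We take $\hat z=(z,1)^{\top}$ for $z\in Z$, and $\hat z=(1,z^{-1})^{\top}$ otherwise. The following facts are standard.
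\begin{itemize}
\item[(T1)] The neighbour of $[\Lambda]$ in the direction of the end $\ell$ is $[(\Lambda\cap\ell)+t\Lambda]$. The class $[\Lambda]$ lies on the path joining two ends $\ell\ne\ell'$ if and only if $\Lambda=(\Lambda\cap\ell)\oplus(\Lambda\cap\ell')$.
\item[(T2)] The ray from $v_*$ to $z$ has vertices $\langle z,\delta\rangle=[Z\hat z+t^\delta Z^2]$, $\delta\ge0$. The rays to $z$ and $z'$ share exactly $\nu(\det(\hat z,\hat z'))$ edges.
\end{itemize}
Define the \emph{digits} $\gamma_0,\gamma_1,\dots$ of $z$ by $z=\sum_{j\ge0}\gamma_jt^j$ if $z\in Z$, and by $\gamma_0=\infty$, $z^{-1}=\sum_{j\ge1}\gamma_jt^j$ otherwise. Then (T2) gives:
\begin{itemize}
\item[(T3)] Recording the first $\delta$ digits of $z$ at $\langle z,\delta\rangle$ identifies $\cT$, rooted at $v_*$, with the tree of finite words whose first letter is in $\PP^1(\CC)$ and whose other letters are in $\CC$.
\end{itemize}

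An \emph{embedding} of a tree in $\cT$ is an injective map preserving adjacency. Every finite tree has one, since the vertices of $\cT$ have infinite degree. A single vertex counts as a path.

\section{The tree of a rank $2$ module}\label{sec:tree}

Let $M\in\CM(B)$ have rank $2$. The $x_i$ are invertible over $K$. Identify $M_0\otimes K$ with $K^2$ and put $\Lambda_i=(x_i\cdots x_1)^{-1}M_i$. Then
\begin{equation}\label{eq:chain}
t\Lambda_i\subseteq\Lambda_{i-1}\subseteq\Lambda_i\quad(1\le i\le n),\qquad \Lambda_n=t^{k-n}\Lambda_0,
\end{equation}
with $x_i$ the inclusion and $y_i$ multiplication by $t$. Conversely, every such chain defines a module. The morphisms $M\to M'$ are the matrices $g\in M_2(K)$ with $g\Lambda_i\subseteq\Lambda'_i$ for all $i$. The same description holds in any rank.

Put $a_i=2-\dim_\CC\Lambda_i/\Lambda_{i-1}$ and $v_i=[\Lambda_i]$. Then $\sum a_i=2k$ and $v_n=v_0$. The vertices $v_{i-1}$ and $v_i$ are adjacent if $a_i=1$ and equal otherwise. So the $v_i$ are the vertices of a finite subtree of $\cT$, which we call the \emph{tree of $M$}.

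\begin{defn}\label{def:type}
A \emph{type} is a triple $(a,T,w)$, where $a\in\{0,1,2\}^n$ has sum $2k$, $T$ is a finite tree, and $i\mapsto w_i$ is a surjection from $\ZZ_n$ to the vertices of $T$ such that $w_{i-1},w_i$ are adjacent if $a_i=1$ and equal otherwise. Types are taken up to isomorphisms of trees respecting $w$. The type of $M$ consists of its vector $a$, its tree, and the walk $w_i=v_i$.
\end{defn}

\begin{lm}\label{lm:walk}
The isomorphism classes of modules of type $(a,T,w)$ are in bijection with the $\GL_2(K)$-orbits of embeddings $T\to\cT$.
\end{lm}
\begin{proof}
Given an embedding $\iota$, choose $\Lambda_0$ in the class $\iota(w_0)$. Inductively, the class $\iota(w_i)$ contains a unique $\Lambda_i$ with $t\Lambda_i\subseteq\Lambda_{i-1}\subseteq\Lambda_i$ and $\dim\Lambda_i/\Lambda_{i-1}=2-a_i$. The lattice $\Lambda_n$ is homothetic to $\Lambda_0$ and contains it with colength $2(n-k)$. Hence \eqref{eq:chain} holds, and every module of the given type arises in this way.

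An isomorphism of modules is a matrix $g$ with $g\Lambda_i=\Lambda_i'$ for all $i$. Since $w$ is surjective, it satisfies $g\iota=\iota'$. Conversely, if $g\iota=\iota'$, rescale $g$ so that $g\Lambda_0=\Lambda'_0$. The uniqueness above gives $g\Lambda_i=\Lambda_i'$ for all $i$.
\end{proof}

\subsection{Filtrations}

For a vertex $o$ of $T$, define
\[
I_o=\{i: a_i=2\text{ or }d(o,w_i)<d(o,w_{i-1})\},\qquad
J_o=\{i: a_i=2\text{ or }d(o,w_i)>d(o,w_{i-1})\}.
\]
The height function of $I_o\mid J_o$ is $h_i=d(o,w_i)$. In particular, different vertices give different pairs.

\begin{prop}\label{prop:profiles}
The profiles of a module of type $(a,T,w)$ are exactly the pairs $I_o\mid J_o$, for $o$ a vertex of $T$.
\end{prop}
\begin{proof}
The rank $1$ submodules with Cohen-Macaulay quotient are the chains $N_\ell=(\Lambda_i\cap\ell)_i$, for $\ell$ a line. We have $N_\ell\cong L_J$, where $J=\{i:\Lambda_{i-1}\cap\ell=\Lambda_i\cap\ell\}$. Write $M/N_\ell\cong L_I$. By additivity of length, $i$ belongs to exactly $a_i$ of the sets $I$ and $J$.

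Let $a_i=1$. Then $i\in J$ if and only if $\Lambda_{i-1}=(\Lambda_i\cap\ell)+t\Lambda_i$. By (T1), this says that the step from $v_{i-1}$ to $v_i$ leads away from $\ell$. All rays from $T$ to $\ell$ leave $T$ at the same vertex $o$. Thus $I=I_o$ and $J=J_o$. Every $o$ occurs for some $\ell$, because it has a neighbour outside $T$.
\end{proof}

It follows that the type of $M$ and the set of all profiles of $M$ determine each other. Indeed, any profile gives $a$, and $d(w_i,w_j)=h_j$ for the unique profile with $h_i=0$. Note also that $I_o\mid J_o$ has at least $\deg o$ boxes.

\subsection{Construction}

Fix $I\mid J$, with height function $h$, and put $h_i^-=\min\{h_{i-1},h_i\}$. Let $b=(b_i)$ be a tuple in $Z$ such that $b_i=0$ for $i\notin I\triangle J$ and $\sum_i t^{h_i^-}b_i=0$. Following \cite{BBL}, define $\MM(b)$ by $y_i=tx_i^{-1}$ and
\[
x_i=\begin{pmatrix}1&b_i\\0&t\end{pmatrix}\ (i\in J\setminus I),\quad
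x_i=\begin{pmatrix}t&b_i\\0&1\end{pmatrix}\ (i\in I\setminus J),\quad
x_i=1\ (i\in I\cap J),\quad x_i=t\ (i\notin I\cup J).
\]
Put $z_i=-\sum_{j=1}^i t^{h_j^-}b_j$, so that $z_0=z_n=0$.

\begin{prop}\label{prop:constr}
The module $\MM(b)$ lies in $\CM(B)$, has profile $I\mid J$, and has the walk $v_i=\langle z_i,h_i\rangle$. Its type is determined by
\begin{equation}\label{eq:dist}
d(v_i,v_j)=h_i+h_j-2\min\{h_i,h_j,\nu(z_i-z_j)\}.
\end{equation}
Every module with profile $I\mid J$ is isomorphic to some $\MM(b)$ with all $b_i\in\CC$.
\end{prop}
\begin{proof}
Let $\kappa_i=|\{1,\dots,i\}\setminus I|$, and let $\Lambda_i$ have the basis $t^{h_i-\kappa_i}(1,0)^\top$, $t^{-\kappa_i}\hat z_i$. With $\epsilon=\kappa_i-\kappa_{i-1}$, the basis of $\Lambda_{i-1}$ is expressed in that of $\Lambda_i$ by
\[
\begin{pmatrix}t^{\epsilon+h_{i-1}-h_i}&t^{\epsilon-h_i}(z_{i-1}-z_i)\\0&t^\epsilon\end{pmatrix}.
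\]
In each of the four cases this is $x_i$. Since $\kappa_n=n-k$, the chain satisfies \eqref{eq:chain}. The diagonal entries give the profile, and (T2) gives \eqref{eq:dist}.

Now let $M$ have profile $I\mid J$, with $\ell$ and $o$ as in the proof of Proposition~\ref{prop:profiles}. Choose coordinates with $o=v_*$ and $\ell=\infty$. Then $v_i$ is a word of length $h_i$ not beginning with $\infty$. So $v_i=\langle z_i,h_i\rangle$ for a unique polynomial $z_i$ of degree less than $h_i$. Consecutive words are equal or differ by a last letter. Hence $z_{i-1}-z_i=t^{h_i^-}b_i$ with $b_i\in\CC$, and $b_i=0$ outside $I\triangle J$. After the translation $z\mapsto z-z_0$, Lemma~\ref{lm:walk} gives $M\cong\MM(b)$.
\end{proof}

\section{Trees with at most three leaves}\label{sec:three}

\begin{prop}\label{prop:dec}
A rank $2$ module $M$ is decomposable if and only if its tree is a path. In that case $M\cong L_{I_o}\oplus L_{J_o}$, where $o$ is an endpoint of the path.
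\end{prop}
\begin{proof}
A decomposition of $M$ is a pair of lines with $\Lambda_i=(\Lambda_i\cap\ell)\oplus(\Lambda_i\cap\ell')$ for all $i$. By (T1), this means that $T$ lies on the path joining $\ell$ and $\ell'$. Such lines exist exactly when $T$ is a path. If $\ell$ is the end lying beyond $o$, then $N_\ell\cong L_{J_o}$ and $N_{\ell'}\cong M/N_\ell\cong L_{I_o}$.
\end{proof}

A \emph{tripod} is a tree $Y$ with exactly three leaves $u_1,u_2,u_3$. It has a unique vertex $c$ of degree $3$, its \emph{centre}, and \emph{legs} $[c,u_i]$ of lengths $p_i\ge1$. Put $(\omega_1,\omega_2,\omega_3)=(0,1,\infty)$. The \emph{standard embedding} of $Y$ sends $c$ to $v_*$ and $u_i$ to $\langle\omega_i,p_i\rangle$.

For a vertex $v=[\Lambda]$, let $H_v=\{g\in M_2(K):g\Lambda\subseteq\Lambda\}$. Thus $\End(M)=\bigcap_{v\in T}H_v$. For $g=(g_{ij})\in M_2(Z)$, consider the binary quadratic form $Q_g(\zeta)=\det(\zeta,g\zeta)$. The lattice $Z\hat z+t^\delta Z^2$ consists of the $\zeta\in Z^2$ with $t^\delta\mid\det(\hat z,\zeta)$. Therefore
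\begin{equation}\label{eq:Q}
g\in H_{\langle z,\delta\rangle}\iff t^\delta\mid Q_g(\hat z)\qquad(g\in M_2(Z)).
\end{equation}

\begin{prop}\label{prop:tripod}
Every embedding of a tripod $Y$ lies in the orbit of the standard one. For the standard embedding, $\bigcap_{v\in Y}H_v$ is the ring
\[
E_Y=\bigl\{g\in M_2(Z):\ t^{p_1}\mid g_{12},\ \ t^{p_2}\mid g_{21}+g_{22}-g_{11}-g_{12},\ \ t^{p_3}\mid g_{21}\bigr\},
\]
and $\dim_\CC M_2(Z)/E_Y=|Y|$.
\end{prop}
\begin{proof}
Prolong the legs to rays, with ends $\xi_1,\xi_2,\xi_3$. Some $g\in\GL_2(K)$ sends each $\xi_i$ to $\omega_i$. The centre is the unique vertex lying on all three paths between these ends, so $g$ sends it to $v_*$. Hence $g$ sends $u_i$ to $\langle\omega_i,p_i\rangle$.

The three expressions defining $E_Y$ are $\pm Q_g(\hat\omega_i)$, so \eqref{eq:Q} gives the second claim. They define a surjection $M_2(Z)\to Z^3$, so the colength is $p_1+p_2+p_3$.
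\end{proof}

\section{The general case}\label{sec:general}

Throughout this section $T$ is a finite tree which is not a path. A \emph{core} of $T$ is a subtree spanned by three vertices and having $\tau(T)$ edges. A core is a tripod: a path in $T$ extends to a path between two leaves, and a further edge is attached to an inner vertex of the latter. By maximality, the leaves of a core are leaves of $T$. We fix a core $Y$, with centre $c$, leaves $u_1,u_2,u_3$ and leg lengths $p_1,p_2,p_3$.

\begin{lm}\label{lm:ineq}
Let $v\in T$, and let $s_i$ be the number of edges common to $[c,v]$ and $[c,u_i]$. Then
\[
d(c,v)\le p_i+s_j+s_l\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\]
\end{lm}
\begin{proof}
The subtree spanned by $v,u_j,u_l$ has $p_j+p_l+d(c,v)-s_j-s_l$ edges. This number is at most $p_1+p_2+p_3$.
\end{proof}

\begin{prop}[cf.\ \cite{Tu}]\label{prop:core}
Let $T$ be embedded in $\cT$ in such a way that $Y$ is standard. Then $\bigcap_{v\in T}H_v=E_Y$. Moreover, an element of $\GL_2(K)$ fixing $Y$ pointwise fixes $T$ pointwise.
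\end{prop}
\begin{proof}
Let $g\in E_Y$ and $v=\langle z,\delta\rangle\in T$. A binary quadratic form is determined by its values at $\hat\omega_1,\hat\omega_2,\hat\omega_3$, and $\det(\hat\omega_i,\hat\omega_j)=\pm1$ for $i\neq j$. Lagrange interpolation gives
\[
Q_g(\hat z)=\sum_{i=1}^3\pm\,Q_g(\hat\omega_i)\det(\hat z,\hat\omega_j)\det(\hat z,\hat\omega_l),\qquad\{i,j,l\}=\{1,2,3\}.
\]
By \eqref{eq:Q} and (T2), the $i$-th term has valuation at least $p_i+s_j+s_l$. This is at least $\delta$ by Lemma~\ref{lm:ineq}. Hence $g\in H_v$, which proves the first claim.

Suppose that $g\in\GL_2(K)$ fixes $Y$ pointwise. After rescaling, $gZ^2=Z^2$, so $\det g$ is a unit. A matrix with unit determinant that fixes $[\Lambda]$ satisfies $g\Lambda=\Lambda$. So $g$ and $g^{-1}$ lie in $E_Y$, and therefore in $H_v$ for all $v\in T$. Thus $g$ fixes every vertex of $T$.
\end{proof}

Orient the edges of $T$ away from $c$. Let $X_T$ be the set of labellings of the edges of $T$ such that:
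\begin{itemize}
\item the edges starting at $c$ have labels in $\PP^1(\CC)$, and the other edges have labels in $\CC$;
\item edges starting at the same vertex have distinct labels;
\item the leg $[c,u_i]$ has the labels $\omega_i,0,\dots,0$.
\end{itemize}
Only the edges outside $Y$ have variable labels, and these labels are finite. So $X_T$ is the complement of finitely many hyperplanes in $\CC^{|T|-\tau(T)}$. A labelling defines an embedding of $T$, by sending $v$ to the word read along $[c,v]$. By Lemma~\ref{lm:walk}, it defines a module for each type with tree $T$.

\begin{theorem}\label{thm:class}
Let $(a,T,w)$ be a type in which $T$ is not a path. Every module of this type is isomorphic to the module defined by exactly one point of $X_T$, and its endomorphism ring is isomorphic to $E_Y$. Furthermore,
\[
X_T\cong\CC^\alpha\times(\CC^*)^{\beta-1}\times\prod_{\deg v\ge3}\cM_{0,\deg v},
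\]
with $\alpha$ and $\beta$ as in Theorem~\ref{thm:A}.
\end{theorem}
\begin{proof}
By (T3), the points of $X_T$ correspond bijectively to the embeddings of $T$ that are standard on $Y$. By Proposition~\ref{prop:tripod}, every orbit of embeddings contains such an embedding. If $\iota$ and $g\iota$ are both standard on $Y$, then $g$ fixes $\iota(Y)$ pointwise, and so $g\iota=\iota$ by Proposition~\ref{prop:core}. The first assertion now follows from Lemma~\ref{lm:walk}, and Proposition~\ref{prop:core} gives the endomorphism ring.

The variety $X_T$ is the product, over the non-leaf vertices $v$, of the varieties of labels on the edges starting at $v$. Let $s=\deg v$.
\begin{itemize}
\item For $v=c$, we choose $s-3$ distinct points of $\CC\setminus\{0,1\}$. This gives $\cM_{0,s}$.
\item For $v\in Y\setminus\{c\}$, we choose $s-2$ distinct points of $\CC^*$. This gives a point if $s=2$. If $s\ge3$, scaling the first point to $1$ gives $\CC^*\times\cM_{0,s}$.
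\item For $v\notin Y$, we choose $s-1$ distinct points of $\CC$. This gives $\CC$ if $s=2$. If $s\ge3$, moving the first two points to $0,1$ by an affine map gives $\CC\times\CC^*\times\cM_{0,s}$.
\end{itemize}
There are $|T|-\tau(T)$ vertices outside $Y$, and they include all but three of the leaves. So exactly $\alpha$ of them are not leaves.
\end{proof}

\begin{corollary}\label{cor:allprofiles}
An indecomposable rank $2$ module is determined by the set of all its profiles if and only if its tree is a tripod. Otherwise infinitely many indecomposable modules share this set.
\end{corollary}
\begin{proof}
The set of profiles is equivalent to the type, and $\dim X_T=0$ exactly when $T=Y$.
\end{proof}

Next we locate a given module in $X_T$. Let $T\subset\cT$ be its tree. For each leaf $u$, choose an end $\xi_u$ such that the ray from $c$ to $\xi_u$ passes through $u$. For the module $\MM(b)$ we take $\xi_u=z_i$ if $u=v_i\ne v_*$, and $\xi_u=\infty$ if $u=v_*$. Write $\xi_j=\xi_{u_j}$, and define the cross-ratio
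\[
\chi_u=\frac{(\xi_u-\xi_1)(\xi_2-\xi_3)}{(\xi_u-\xi_3)(\xi_2-\xi_1)},
\]
where factors involving $\infty$ are omitted.

\begin{theorem}\label{thm:cross}
The labels along $[c,u]$ are the first $d(c,u)$ digits of $\chi_u$. Hence two indecomposable rank $2$ modules are isomorphic if and only if they have the same type and, for each leaf $u\notin Y$, their cross-ratios $\chi_u$ agree in $\PP^1(Z/t^{d(c,u)})$.

Moreover, if modules of type $\theta=(a,T,w)$ have profile $I\mid J$, then the tuples $b\in\CC^n$ for which $\MM(b)$ has type $\theta$ form a locally closed set $W_\theta$. The labels define a surjective morphism $W_\theta\to X_T$ whose fibres are the isomorphism classes.
\end{theorem}
\begin{proof}
The M\"obius transformation taking $\xi_1,\xi_2,\xi_3$ to $0,1,\infty$ makes $Y$ standard and takes $\xi_u$ to $\chi_u$. So it takes $u$ to $\langle\chi_u,d(c,u)\rangle$. Every edge of $T$ lies on some $[c,u]$, and the first part follows from Theorem~\ref{thm:class}.

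The coefficients of the polynomials $z_i$ are linear in $b$, so $W_\theta$ is locally closed by \eqref{eq:dist}. If $v_i$ and $v_j$ are distinct leaves other than $v_*$, then neither lies on the path from $v_*$ to the other. Hence $\nu(z_i-z_j)<\min\{h_i,h_j\}$, and \eqref{eq:dist} shows that this valuation is constant on $W_\theta$. So each $\chi_u$ with $u\notin Y$ is a fixed power of $t$ times a unit of $Z$ whose coefficients are regular on $W_\theta$. The labels are therefore regular functions. Surjectivity follows from Propositions~\ref{prop:profiles} and~\ref{prop:constr}.
\end{proof}

\begin{ex}
Take the profile $1357\mid2468$ and put $B_i=b_i+b_{i+1}$. Then $z_0=0$, $z_2=-B_1$, $z_4=-B_1-B_3$ and $z_6=B_7$. If these are distinct modulo $t$, the tree is a star with four edges. The only invariant is their cross-ratio modulo $t$, or equivalently $B_1B_5/(B_3B_7)$ modulo $t$. This is the isomorphism criterion of \cite[Section 5]{BBL}.
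\end{ex}

\section{Modules with a given profile}\label{sec:profile}

Fix $r$-interlacing sets $I$ and $J$, and rotate the labels so that $h_0=0$. For $0\le i\le j\le n$, write $i\sim j$ if $h_i=h_j\le h_l$ for all $i\le l\le j$. By the usual correspondence between Dyck paths and plane trees, the equivalence classes are the vertices of a rooted tree $C=C(I\mid J)$ in which the class of $i$ has depth $h_i$. Its edges join the classes of $j-1$ and $j$, one edge for each $j\in J\setminus I$. A box of size $l$ gives a branch at the root with $l$ edges. The leaves other than the root correspond to the $r$ summits.

A \emph{folding} is a surjection from $C$ onto a rooted tree $T$ that preserves depth and adjacency, taken up to isomorphisms of $T$. It defines a type: $w_i$ is the image of the class of $i$, and $a_i$ is the number of the sets $I,J$ that contain $i$. Distinct foldings define distinct types.

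\begin{theorem}\label{thm:profile}
A module has profile $I\mid J$ if and only if its type comes from a folding of $C$. Consequently,
\[
\Ind(I\mid J)=\bigsqcup X_T,
\]
where the union runs over the foldings $C\to T$ for which $T$ is not a path.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:profiles}, a module of type $(a,T,w)$ has profile $I\mid J$ if and only if $a$ is as above and there is a vertex $o$ with $d(o,w_i)=h_i$ for all $i$. Foldings have this property.

Conversely, assume the property and root $T$ at $o$. If $i\sim j$, the walk has depth at least $h_i$ between the times $i$ and $j$. So it stays among the descendants of $w_i$, and $h_j=h_i$ forces $w_j=w_i$. Thus $w$ factors through a folding. Now apply Proposition~\ref{prop:dec} and Theorem~\ref{thm:class}.
\end{proof}

The foldings onto paths list the decomposable extensions, whose summands are given by Proposition~\ref{prop:dec}.

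\begin{corollary}
If $I$ and $J$ are tightly $r$-interlacing, then $\Ind(I\mid J)$ consists of $S(r,s)$ copies of $\cM_{0,s}$ for each $3\le s\le r$. Here $S(r,s)$ is the number of partitions of an $r$-set into $s$ blocks.
\end{corollary}
\begin{proof}
The tree $C$ is a star with $r$ edges, and a folding is a partition of these edges.
\end{proof}

For $r=4$ we find six isolated modules and one curve, as in \cite{BBL}. For $r=5$ we find $25$ isolated modules, ten curves and one surface, as in \cite{BB2}.

\subsection{Profiles with finitely many modules}

Suppose that $r=2$, or that $r=3$ and some box has size $1$. In the second case, set one such box aside. Two summits remain. Let $p$ be the smaller of their heights. Let $e=0$ if they lie in different boxes, and otherwise let $e$ be the minimum of $h$ between them within their box. Thus $0\le e<p$.

\begin{theorem}\label{thm:finite}
We have
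\[
|\Ind(I\mid J)|=\begin{cases}
0&\text{if }r\le1,\\
p-\max\{e,1\}&\text{if }r=2,\\
2p-\max\{2e,1\}&\text{if $r=3$ and some box has size }1,\\
\infty&\text{otherwise.}
\end{cases}
\]
In particular, $\Ind(I\mid J)$ has exactly one element if and only if either $I$ and $J$ are almost tightly $3$-interlacing, or $r=2$ and $p=\max\{e,1\}+1$.
\end{theorem}
\begin{proof}
A folding contributes nothing if it is a path, one module if it is a tripod, and infinitely many modules if it has at least four leaves.

If $r\ge4$, then $C$ itself has at least four leaves. If $r=3$ and no box has size $1$, then no leaf of $C$ has depth $1$. Identifying all vertices of depth $1$ preserves the three non-root leaves and makes the root a fourth leaf. If $r\le1$, every folding is a path.

In the remaining cases, the paths in $C$ from the root to the two summits share $e$ edges. In a folding they share $s$ edges, and any $s$ with $e\le s\le p$ is possible. For $r=2$, the number $s$ determines the folding. The result is a tripod if $0<s<p$ and a path otherwise.

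For $r=3$, we must also decide whether the edge of the box set aside is identified with another edge at the root.
\begin{itemize}
\item If $s=p$, both choices give paths.
\item If $0<s<p$, there are two choices, and both give tripods.
\item If $s=0$, which requires $e=0$, there are three choices. Keeping the edge separate gives a tripod, and the other two give paths.
\end{itemize}
The total is $2(p-e)$ if $e\ge1$ and $2p-1$ if $e=0$. It equals $1$ only for $p=1$, $e=0$, which is almost tight $3$-interlacing.
\end{proof}

\subsection{The number of parameters}

If $\Ind(I\mid J)$ is not empty, its \emph{number of parameters} $\mu(I\mid J)$ is the largest dimension of the varieties $X_T$ in Theorem~\ref{thm:profile}. The maximum need not be attained at $T=C$.

For an edge $\varepsilon$ of a rooted tree $T$, let $\dep(\varepsilon)$ be the depth of its endpoint nearer to the root. Let $\eta(\varepsilon)$ be the greatest length of a path that starts with $\varepsilon$ and leads away from the root. Given integers $\rho,\sigma\ge0$, call $\varepsilon$ \emph{short} if
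\begin{equation}\label{eq:short}
\eta(\varepsilon)\le\rho\qquad\text{and}\qquad\eta(\varepsilon)\le\dep(\varepsilon)+\sigma.
\end{equation}
Let $N_T(\rho,\sigma)$ be the number of short edges, and put $N=N_C$. For the edge of $C$ given by $j\in J\setminus I$, we have $\dep=h_{j-1}$, and $\eta$ is the maximum of $h_i-h_{j-1}$ over the $i\ge j$ preceding the first return of $h$ to the value $h_{j-1}$.

\begin{theorem}\label{thm:param}
If $\Ind(I\mid J)$ is not empty, then
\[
\mu(I\mid J)=\max_{\rho,\sigma\ge0}\bigl(N(\rho,\sigma)-2\rho-\sigma\bigr).
\]
\end{theorem}
\begin{proof}
Paths satisfy $|T|=\tau(T)$, so $\mu(I\mid J)$ is the maximum of $|T|-\tau(T)$ over all foldings.

Fix $\rho$ and $\sigma$. Every edge beyond a short edge is short. Hence the root and the edges of $C$ that are not short form a subtree. Identify the vertices of equal depth in this subtree. The resulting folding $T$ consists of a path $S$ starting at the root, with the short edges attached to it. So $|T|=|S|+N(\rho,\sigma)$. A vertex whose nearest point on $S$ has depth $j$ lies within distance $\min\{\rho,j+\sigma\}$ of $S$. Three vertices, with nearest points at depths $j_1\le j_2\le j_3$, therefore span at most
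\[
(j_3-j_1)+(j_1+\sigma)+2\rho\le|S|+2\rho+\sigma
\]
edges. Thus $|T|-\tau(T)\ge N(\rho,\sigma)-2\rho-\sigma$.

Conversely, let $T$ be a folding which is not a path, with root $o$. Choose a core with $p_1\ge p_2\ge p_3$ and put $\rho=p_3$. Remove $\rho$ edges from each end of $[u_1,u_2]$. This leaves a path $P$ containing $c$, with $|P|=\tau(T)-3\rho$.

We claim that $d(v,P)\le\rho$ for all $v\in T$. In Lemma~\ref{lm:ineq}, at most one $s_i$ is nonzero. If $s_1=s_2=0$, the lemma gives $d(c,v)\le\rho$. If $s_1>0$, it gives $d(c,v)\le\min\{p_1,\rho+s_1\}$. Since $[c,v]$ has $\min\{p_1-\rho,s_1\}$ edges in $P$, we again get $d(v,P)\le\rho$. The case $s_2>0$ is the same.

Put $\sigma=\rho-d(o,P)\ge0$, and let $R$ be the subtree spanned by $o$ and $P$. Then $|R|=\tau(T)-2\rho-\sigma$. Let $\varepsilon$ be an edge outside $R$, and let $u$ be its endpoint nearer to $o$. The path $P$ lies on the same side of $\varepsilon$ as $o$, so the claim gives $\eta(\varepsilon)+d(u,P)\le\rho$. Since $d(u,P)\ge\max\{0,d(o,P)-\dep(\varepsilon)\}$, the edge $\varepsilon$ is short. Hence
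\[
|T|-\tau(T)\le N_T(\rho,\sigma)-2\rho-\sigma.
\]
Finally, every edge of $T$ has a preimage in $C$, with the same depth and no larger value of $\eta$. So $N_T(\rho,\sigma)\le N(\rho,\sigma)$.
\end{proof}

\begin{corollary}\label{cor:rect}
Suppose that $I\mid J$ consists of $r\ge3$ rectangular boxes, of sizes $l_1\ge\dots\ge l_r$. Put $l_4=0$ if $r=3$. Then
\[
\mu(I\mid J)=\Bigl\lfloor\frac{l_3+l_4}2\Bigr\rfloor+l_5+\dots+l_r.
\]
\end{corollary}
\begin{proof}
The $i$-th box contributes $\min\{l_i,\rho,\lfloor(l_i+\sigma)/2\rfloor\}$ short edges. Bound this by $\rho$ for $i=1,2$, by $\lfloor(l_i+\sigma)/2\rfloor$ for $i=3,4$, and by $l_i$ for $i\ge5$. This gives the upper bound. It is attained for $\sigma=l_4$ and $\rho=\lfloor(l_3+l_4)/2\rfloor$.
\end{proof}

\begin{ex}\label{ex:612}
Let $(k,n)=(6,12)$, $I=\{3,4,7,8,11,12\}$ and $J=\{1,2,5,6,9,10\}$. There are three square boxes of size $2$. For $\lambda\in\CC\setminus\{0,1\}$, take $b_7=-b_6=1$, $b_{11}=-b_{10}=\lambda$, and all other $b_i=0$. The tree of $\MM(b)$ is the star with centre $\langle0,1\rangle$ and leaves
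\[
\langle0,2\rangle,\quad\langle t,2\rangle,\quad v_*,\quad\langle\lambda t,2\rangle.
\]
The cross-ratio of the corresponding ends $0,t,\infty,\lambda t$ is $\lambda$. So these modules are indecomposable and pairwise non-isomorphic.
\end{ex}

\begin{rem}\label{rem:correction}
Section 4 of the arXiv version of \cite{BBL} states a finite count for every profile with three square boxes. It gives five modules for Example~\ref{ex:612}. The morphisms constructed there are integral at the summits, but need not be integral where the rims meet. This matters for the foldings in which the root is a leaf, and Theorem~\ref{thm:finite} gives the corrected numbers. Theorem~\ref{thm:old} is not affected.
\end{rem}

\section{Rigid modules}\label{sec:rigid}

For a module of type $(a,T,w)$, let $2m$ be the number of indices $i$ with $a_i=1$. Thus $m=|I\setminus J|$ for each of its profiles. The walk crosses every edge of $T$ at least twice, so $m\ge|T|\ge\tau(T)$.

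\begin{theorem}\label{thm:ext}
If $M$ is indecomposable of rank $2$, then $\dim_\CC\Ext^1_B(M,M)=2(m-\tau(T))$.
\end{theorem}
\begin{proof}
Rotate the labels so that $w_0$ is the centre of a core, and make the core standard. Put $H=M_2(K)$, $H_i=H_{v_i}$, $E=\bigcap_iH_i$ and $F=\sum_iH_i$. By Propositions~\ref{prop:tripod} and~\ref{prop:core}, $\dim H_0/E=\tau(T)$. Each $H_i$ is self-dual for the trace form. Hence $F$ is the dual lattice of $E$, and $\dim F/H_0=\tau(T)$ as well.

A self-extension of $M$ is a chain of lattices in $K^2\oplus K^2$ of the form
\[
\{(\zeta+f_i\zeta',\zeta'):\zeta,\zeta'\in\Lambda_i\},\qquad f_i\in H/H_i.
\]
The conditions \eqref{eq:chain} say that $f_n=f_0$, and that $f=f_i-f_{i-1}$ satisfies $f\Lambda_{i-1}\subseteq\Lambda_i$ and $tf\Lambda_i\subseteq\Lambda_{i-1}$. The matrices $f$ with these two properties form the lattice $H_{i-1}+H_i$. This is clear if $a_i\ne1$, when $H_{i-1}=H_i$. If $a_i=1$, choose a basis with $\Lambda_{i-1}=Z\oplus Z$ and $\Lambda_i=t^{-1}Z\oplus Z$. Both sets are then equal to
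\[
\begin{pmatrix}Z&t^{-1}Z\\Z&Z\end{pmatrix},
\]
which contains $H_i$ with colength $1$. Two tuples $(f_i)$ give equivalent extensions exactly when they differ by one element of $H$, added to all entries. The linear structure on $\Ext^1$ is that of the tuples.

Let $U$ be the space of tuples $(f_0,\dots,f_n)\in\prod_{i=0}^n H/H_i$ with $f_0=0$ and $f_i-f_{i-1}\in H_{i-1}+H_i$. Choosing the entries in turn gives $\dim U=2m$. The map $U\to H/H_0$, $(f_i)\mapsto f_n$, takes values in $F/H_0$. It is onto $F/H_0$, since an element $g_1+\dots+g_n$ with $g_i\in H_i$ is reached by the partial sums $f_i=g_1+\dots+g_i$. So its kernel $U_0$ has dimension $2m-\tau(T)$.

Every extension is represented in $U_0$, and the split ones form the image of $H_0$ there. This image is isomorphic to $H_0/E$. Therefore $\dim\Ext^1_B(M,M)=2m-2\tau(T)$.
\end{proof}

\begin{corollary}\label{cor:rigid}
An indecomposable rank $2$ module is rigid if and only if its tree is a tripod and its walk crosses each edge exactly twice. Equivalently, it has a profile $I\mid J$ consisting of three rectangular boxes, and its tree is the unfolded tree $C(I\mid J)$. There are exactly $N_{k,n}$ such modules.
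\end{corollary}
\begin{proof}
By Theorem~\ref{thm:ext}, rigidity means $m=|T|=\tau(T)$, which is the first condition. The walk then runs out and back along each leg in turn. So the profile attached to the centre consists of three rectangular boxes, and no edges are folded. The converse is clear. Each such type carries exactly one module.

For a given $m$, there are $\binom n{2m}\binom{n-2m}{k-m}$ vectors $a$. The $2m$ indices with $a_i=1$ cut the circle into $2m$ arcs. The type is determined by the three arcs on which the walk is at the centre. These can be any three arcs whose positions have the same parity, which gives $2\binom m3$ choices.
\end{proof}

For the last statement we use two results from the literature. By \cite[Section 9]{JKS}, the cluster character is a bijection from the reachable rigid indecomposable modules to the cluster variables of $\CC[\Gr(k,n)]$, and it takes rank to degree. By the main theorem of \cite{LY}, a certain set $\mathcal W$ of $N_{k,n}$ web invariants consists of distinct cluster variables of degree $2$.

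\begin{corollary}\label{cor:cluster}
The set $\mathcal W$ contains all cluster variables of degree $2$ in $\CC[\Gr(k,n)]$. Every rigid indecomposable module of rank $2$ is reachable.
\end{corollary}
\begin{proof}
By the two cited results, at least $N_{k,n}$ rigid indecomposable rank $2$ modules are reachable. By Corollary~\ref{cor:rigid}, there are no others.
\end{proof}

\end{document}
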